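\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Apollonian curvatures in short intervals]{Positive density of Apollonian curvatures in short intervals and progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourgain and Fuchs proved that the curvatures of an integer Apollonian circle packing have positive density in the integers. We prove that for a primitive packing this holds in every interval $(X,X+H]$ with $X$ large and $H\geq X^{131/416+\eps}$, with a density bound independent of the packing. It also holds in every progression of admissible integers up to $X$ which has at least $X^{1/3+\eps}$ terms and whose common difference has at most $10\log\log X$ distinct prime factors. Both exponents are below $1/2$, which no bound for the total number of missing curvatures can reach.
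\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Place three mutually tangent circles inside a fourth circle which touches all of them. Each of the four curvilinear triangles left over has a unique inscribed circle. Adding these circles creates new triangles, and filling them in forever produces a bounded Apollonian circle packing (ACP). The \emph{curvature} of a circle is the reciprocal of its radius, taken with a minus sign for the outer circle. If the first four curvatures are integers, then so are all the others. Throughout, $P$ is a bounded integer ACP which is \emph{primitive}, meaning that its curvatures have no common factor. Every integer ACP is a dilate of a primitive one.

Let $\kappa(P,X)$ count the distinct positive integers up to $X$ which are curvatures in $P$. Graham, Lagarias, Mallows, Wilks and Yan \cite{GLMWY} showed that $\kappa(P,X)\gg_P\sqrt X$. Sarnak \cite{Sa} improved this to $X/\sqrt{\log X}$, and Bourgain and Fuchs \cite{BF} proved the positive density conjecture
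\begin{equation}\label{bf}
\kappa(P,X)\gg_P X.
\end{equation}
Call an integer \emph{admissible} if it is congruent modulo $24$ to a curvature in $P$. By work of Fuchs \cite{Fu} there are no other congruence obstructions. Bourgain and Kontorovich \cite{BK} proved that, for some small $\eta>0$,
\begin{equation}\label{bk}
\#\{1\leq n\leq X: n\text{ is admissible but not a curvature in }P\}\ll_P X^{1-\eta}.
\end{equation}
Haag, Kertzer, Rickards and Stange \cite{HKRS} later found that the left side of (\ref{bk}) is $\gg\sqrt X$ for infinitely many packings.

These results count curvatures in all of $[1,X]$. Here we ask for positive density in \emph{every} short interval. The bound (\ref{bk}) gives this for intervals longer than a constant times $X^{1-\eta}$. In view of \cite{HKRS}, no improvement of (\ref{bk}) valid for all packings could by itself treat intervals shorter than $\sqrt X$. Our main theorem strengthens (\ref{bf}) well beyond that point.

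\begin{thm}\label{intervals}
For every $\eps>0$ there is $c(\eps)>0$ such that, for every $P$ and all $X\geq X_0(P,\eps)$,
$$\kappa(P,X+H)-\kappa(P,X)\geq c(\eps)H\qquad\text{whenever}\qquad X^{131/416+\eps}\leq H\leq X.$$
The same bound holds for the curvatures in each admissible class modulo $24$.
\end{thm}

Here $131/416=0.3149\ldots$. There is a companion result for progressions, in which $\omega(q)$ denotes the number of distinct primes dividing $q$.

\begin{thm}\label{progressions}
For every $\eps>0$ there is $c(\eps)>0$ such that the following holds for every $P$ and all $X\geq X_0(P,\eps)$. Let $\A\subset[1,X]$ be an arithmetic progression of admissible integers with common difference $q$, where $\omega(q)\leq 10\log\log X$. If $|\A|\geq X^{1/3+\eps}$, then at least $c(\eps)|\A|$ terms of $\A$ are curvatures in $P$.
\end{thm}

The condition on $\omega(q)$ holds for almost all $q\leq X$. For such $q$ we obtain positive density in every residue class of admissible integers as long as $q\leq X^{2/3-\eps}$. We use Siegel's theorem, so $X_0$ is ineffective.

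One expects both theorems to hold with $X^\eps$ terms, and with density one among the admissible integers. We do not prove this, and we do not improve the exponent in (\ref{bk}). However, the part of our argument which involves the packing does work with $X^\eps$ terms (Proposition~\ref{transfer}). The exponents $131/416$ and $1/3$ come only from what is known about sums of two squares.

We start, as in \cite{BF}, from Sarnak's observation that the circles tangent to a circle of curvature $a$ have curvatures $f(x,y)-a$, where $f$ is a binary quadratic form of discriminant $-4a^2$. We also take from \cite{BF} the plan of letting $a$ range up to a power of $\log X$ and bounding the pairwise intersections of the resulting sets. In \cite{BF} the intersections are estimated by the circle method on the quadric $f(x,y)-f'(x',y')=a-a'$. No such estimate is available in intervals as short as ours. A sieve does work there, but it cannot tell apart the forms in a genus, and a direct application loses a power of $\log X$.

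To avoid this loss we count only curvatures which a sieve can recognize. The packing has more than $T^{1.3}$ circles of curvature at most $T$, so one value of $a$ typically comes with many inequivalent forms. An integer $n+a$ with $k$ split prime factors is represented by up to $2^k$ classes. If $2^k$ times the number of available forms is somewhat larger than the class number, then usually one of these classes is available, and only congruence conditions remain. Such integers have to be allowed unusually many prime factors, but there turn out to be enough values of $a$ to make up for their rarity.

Using many prime factors to fill out a class group is a known idea. See Blomer \cite{Bl}, Blomer and Granville \cite{BG}, and Bourgain and Fuchs \cite{BF2}, and see Green and Soundararajan \cite{GS} for a related covering problem. The underlying probabilistic argument is due to Erd\H os and R\'enyi \cite{ER}.

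From now on implied constants are absolute unless a subscript says otherwise. We always assume that $X$ is large in terms of $P$ and the other fixed parameters, and $o(1)$ refers to $X\to\infty$. The letter $p$ denotes a prime.

\subsection{Circles and their quadratic forms}\label{background}

Let $C$ be a circle in $P$ of curvature $a>0$. Complete it to four mutually tangent circles of $P$, with curvatures $a,b_1,b_2,b_3$. These satisfy Descartes' equation
\begin{equation}\label{descartes}
(a+b_1+b_2+b_3)^2=2(a^2+b_1^2+b_2^2+b_3^2).
\end{equation}
Put
$$f_C(x,y)=(a+b_1)x^2+(a+b_1+b_2-b_3)xy+(a+b_2)y^2,$$
so that $f_C-a$ takes the values $b_1,b_2,b_3$ at $(1,0),(0,1),(1,-1)$. A representation $f_C(x,y)=m$ is \emph{proper} if $(x,y)=1$. The next lemma comes from \cite[Theorem 4.2]{GLMWY} and \cite{Sa}; see also \cite[Section 3]{HKRS}.

\begin{lemma}[Graham et al., Sarnak]\label{forms}
The form $f_C$ is primitive and positive definite, of discriminant $-4a^2$. As the ordered triple of circles completing $C$ varies, $f_C$ runs through a full $\mathrm{GL}_2(\Z)$-class. The number of circles of curvature $n$ tangent to $C$ is half the number of proper representations of $n+a$ by $f_C$.
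\end{lemma}

Suppose that $C$ and $C'$ have equivalent forms. Then they belong to configurations with the same four curvatures. These configurations are congruent and each generates $P$, so a Euclidean symmetry of $P$ takes $C$ to $C'$. A bounded packing has finitely many symmetries. Hence
\begin{equation}\label{fewcircles}
\text{each class of forms arises from $O_P(1)$ circles of $P$.}
\end{equation}

By \cite[Proposition 2.1]{HKRS}, the curvatures of $P$ reduce modulo $3$ to $\{0,1\}$ or $\{0,2\}$, and modulo $8$ to $\{0,1,4\}$, $\{0,4,5\}$ or $\{2,3,6,7\}$. Inspecting these sets gives the following.

\begin{lemma}\label{residues}
Let $n$ and $n'$ be admissible.
\begin{enumerate}
\item If $3\nmid n$, then $3\nmid n+n'$.
\item If $n+n'$ is odd, then $n+n'\equiv1\pmod 4$. Otherwise $n\equiv n'\pmod 4$.
\item If $n,n'$ are odd and some curvature in $P$ is divisible by $4$, then $n\equiv n'\pmod 8$.
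\end{enumerate}
\end{lemma}

Finally, let $N_P(T)$ be the number of circles in $P$ of curvature at most $T$. Kontorovich and Oh \cite{KO} proved that
\begin{equation}\label{count}
N_P(T)\sim c_PT^\delta\qquad(c_P>0),
\end{equation}
and $\delta>1.3$ by Boyd \cite{Bo}.

\section{A preliminary lower bound for sums of two squares}\label{prelim}

In this section we use the sieve to find sums of two squares with no small prime factor in short progressions. Let $\R(z)$ be the set of positive integers all of whose prime factors are at least $z$ and congruent to $1$ modulo $4$. Call a progression $\B$ with common difference $Q$ \emph{reduced} if $4\mid Q$ and its terms are prime to $Q$ and congruent to $1$ modulo $4$. The bound we need is
\begin{equation}\label{rich}
|\B\cap\R(X^\gamma)|\geq\gamma\,\frac{Q}{\phi(Q)}\,\frac{|\B|}{\log X}.
\end{equation}
It remains true when $\gamma$ is decreased.

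\begin{prop}\label{twosquares}
Let $0<\eps<1/10$. There is $\gamma=\gamma(\eps)>0$ such that, for large $X$, the bound (\ref{rich}) holds for every reduced progression $\B\subset[1,2X]$ with difference $Q$ which satisfies one of the conditions
$$\mathrm{(I)}\quad|\B|\geq X^{1/3+\eps},\qquad\qquad\mathrm{(II)}\quad|\B|\geq X^{131/416+\eps}\ \text{ and }\ Q\leq X^{\eps/10}.$$
\end{prop}

The proof uses three lattice point estimates, taken from \cite{Hu}, \cite{To} and \cite{Ri} respectively. Let $r_2(m)$ be the number of representations of $m$ as a sum of two squares. Let $\eta_b(Q)$ be the number of solutions of $u^2+v^2\equiv b\pmod Q$.

\begin{lemma}[Huxley, Tolev, Richert]\label{lattice}
Let $\eps>0$ and $x\geq1$.
\begin{enumerate}
\item A disc of radius $R$ contains $\pi R^2+O_\eps(R^{131/208+\eps}+1)$ points of $\Z^2$, uniformly in its center.
\item For all $Q\geq1$ and all $b$,
$$\sum_{\substack{1\leq m\leq x\\ m\equiv b\ (Q)}}r_2(m)=\pi\frac{\eta_b(Q)}{Q^2}x+O_\eps\bigl((Q^{1/2}+x^{1/3})(b,Q)^{1/2}(Qx)^\eps\bigr).$$
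\item The number of pairs of positive integers $(l,k)$ with $lk^2\leq x$ is
$$\zeta(2)x+\zeta(1/2)x^{1/2}+O_\eps(x^{2/9+\eps}).$$
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{twosquares}]
Put $N=|\B|$ and write $\B=\{m\in(Y,Y+NQ]:m\equiv b\pmod Q\}$, where $Y\geq0$ is an integer and $Y+NQ\leq4X$. Let $\chi$ be the nontrivial character modulo $4$. Since $\B$ is reduced, $\eta_b(Q)=2Q\prod_{p\mid Q}(1-\chi(p)/p)$. The function $g(e)=\eta_0(e)/e^2$ is multiplicative, and $1-g(p)=(1-1/p)(1-\chi(p)/p)$.

Let $D=X^{\eps/8}$. For square-free $e\leq D$ prime to $Q$ we claim that
\begin{equation}\label{typeone}
\sum_{\substack{m\in\B\\ e\mid m}}r_2(m)=g(e)M+O_\eps(e^2NX^{-\eps/2}),\qquad M=2\pi N\prod_{p\mid Q}\Bigl(1-\frac{\chi(p)}p\Bigr).
\end{equation}
In case (I) we have $Q\leq X^{2/3}$, and Lemma~\ref{lattice}(2) with modulus $Qe$ gives an error of at most $eX^{1/3+o(1)}$. In case (II) we write $m=u^2+v^2$, sort $(u,v)$ into classes modulo $Qe$, and apply Lemma~\ref{lattice}(1) to each class. The error is then at most $(Qe)^2X^{131/416+o(1)}$. This proves (\ref{typeone}).

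We have $g(p)\leq2/p$, so the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} applies in dimension $2$. Take $z=D^{1/s}$, where $s$ is a large absolute constant. Then
\begin{equation}\label{sifted}
\sum_{\substack{m\in\B\\ p\mid m\Rightarrow p\geq z}}r_2(m)\geq\frac M2\prod_{\substack{p<z\\ p\nmid Q}}(1-g(p))-O_\eps(D^3NX^{-\eps/2})\gg\frac Q{\phi(Q)}\frac N{\log X}.
\end{equation}
In the last step we used that $\prod_p(1-\chi(p)/p)$ converges and that $Q$ has $O_\eps(1)$ prime factors $p\geq z$.

Each $m$ in (\ref{sifted}) has $O_\eps(1)$ prime factors, so $r_2(m)\ll_\eps1$. If $r_2(m)>0$, then either $m\in\R(z)$ or $k^2\mid m$ for some $k\geq z$. It therefore suffices to show that the second alternative holds for $O(NX^{-c})$ terms of $\B$, with $c=c(\eps)>0$.

Write such a term as $m=lk^2$, and note that $(lk,Q)=1$. For any $K$, the range $z\leq k\leq K$ contributes $O(N/z+K)$ terms.

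In case (I) take $K=X^{1/3}$. If $k>K$ then $l\leq2X^{1/3}$. For each $l$, the integer $k$ lies in one of $X^{o(1)}$ classes modulo $Q$, and in an interval of length at most $NQ/(lK)$. Summing over $l$ gives at most $X^{o(1)}(N/K+X^{1/3})$ terms.

In case (II) take $K=X^{1/4}$. Since $\zeta(1/2)<0$, Lemma~\ref{lattice}(3) shows that at most $\zeta(2)NQ+O(X^{1/4})$ pairs satisfy $Y<lk^2\leq Y+NQ$. Of these, $NQ\sum_{k\leq K}k^{-2}+O(K)$ have $k\leq K$. So $O(NQ/K+X^{1/4})$ have $k>K$.

In both cases the total is $O(NX^{-c})$, as required.
\end{proof}

\section{Proof of Theorems~\ref{intervals} and \ref{progressions}}\label{main}

We now pass from sums of two squares to curvatures. This step has no restriction on the exponent.

\begin{prop}\label{transfer}
Let $0<\gamma<1/10$ and $X\geq X_0(P,\gamma)$. Let $\A\subset[1,X]$ be a progression of $L\geq X^{2\gamma}$ admissible integers with common difference $q$, where $24\mid q$ and $\omega(q)\leq11\log\log X$. Suppose that (\ref{rich}) holds for every reduced progression in $[1,2X]$ with difference at most $qX^\gamma$ and at least $LX^{-\gamma}$ terms. Then $\gg_\gamma L$ terms of $\A$ are curvatures in $P$.
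\end{prop}

To deduce the theorems, assume as we may that $\eps<1/10$, and let $\gamma$ be the smaller of $\eps/100$ and the constant $\gamma(\eps/2)$ of Proposition~\ref{twosquares}. For Theorem~\ref{intervals}, apply Proposition~\ref{transfer} with $2X$ in place of $X$ to the integers of $(X,X+H]$ in one admissible class modulo $24$. Its hypothesis holds by case (II). For Theorem~\ref{progressions}, pass to a subprogression with difference $\mathrm{lcm}(q,24)$ and at least $|\A|/24$ terms, and use case (I).

It remains to prove Proposition~\ref{transfer}. Fix a term $n_0$ of $\A$, and put
$$\ell=\log\log X,\qquad T=(\log X)^2,\qquad B=\lfloor T^{1/100}\rfloor,\qquad z=X^\gamma.$$
In Section~\ref{choose} we select curvatures $a\leq T$, each with a weight $\nu(a)$. In Section~\ref{represent} we construct for each $a$ a set $S_a\subset\A$ of curvatures and bound its size from below. In Section~\ref{overlap} we bound the intersections of these sets and finish the proof.

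\subsection{Choosing the circles}\label{choose}

We need the values $a$ to occur with high multiplicity and to avoid concentrating in residue classes.

\begin{lemma}\label{measure}
There is a probability measure $\nu$ on the integers in $[1,T]$ with the following properties.
\begin{enumerate}
\item If $\nu(a)>0$, then $(n_0+a,q)=1$ and $(a,q)$ is a power of $2$.
\item If $\nu(a)>0$, then $\nu(a)\geq T^{-1.001}$, and the circles of curvature $a$ give at least $\nu(a)T^{1.291}$ inequivalent forms.
\item Let $e$ be square-free and prime to $q$. Every residue class modulo $e$ has measure $\ll e^{-3/4}$ if $e\leq B$, and $\ll B^{-1/3}$ if $e>B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=\ell/\log\ell$, and let $q_0$ be the product of the primes $p\leq v$ dividing $q$. Then $6\mid q_0$ and $q_0=T^{o(1)}$. The other prime factors of $q$ satisfy
\begin{equation}\label{largeprimes}
\sum_{p\mid q,\ p>v}\frac1p\leq\sum_{v<p\leq v\log^2v}\frac1p+\frac{\omega(q)}{v\log^2v}=o(1).
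\end{equation}

Put $T_0=T^{0.979}$. Let $C$ be a circle of curvature $a_0\in(T_0,2T_0]$, and choose $f_C=A_1x^2+A_2xy+A_3y^2$ with $|A_2|\leq A_1\leq A_3$. Since $A_1-a_0$ is a curvature and the curvatures of $P$ are bounded below, $A_1\geq a_0/2$. Also $3A_1A_3\leq4a_0^2$, so $A_3\leq8a_0/3$. Hence
\begin{equation}\label{size}
\tfrac14a_0(x^2+y^2)\leq f_C(x,y)\leq4a_0(x^2+y^2).
\end{equation}

Write $a=f_C(x,y)-a_0$. Property (1) asks that $n_0+a$ be odd, and that $p\nmid a(n_0+a)$ for each odd $p\mid q$. We check that the condition at each $p\mid q$ is met by some nonzero $(x,y)$ modulo $p$.

By (\ref{descartes}) and primitivity, four mutually tangent circles have two odd and two even curvatures, and no three of their curvatures are divisible by $3$. So for $p=2$ and for $p=3$ one of $(1,0),(0,1),(1,-1)$ works, where for $p=3$ we use Lemma~\ref{residues}(1). For $p\geq5$ we need $f_C(x,y)\not\equiv a_0,\ a_0-n_0\pmod p$. If $p\nmid a_0$, then $f_C$ takes all $p-1\geq4$ nonzero values modulo $p$. If $p\mid a_0$, it takes $(p-1)/2\geq2$ nonzero values, of which at most one is forbidden.

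Combine these choices for the primes dividing $q_0$ into a pair $(x_0,y_0)\in[0,q_0)^2$, and consider the $B^2$ pairs
$$(x,y)=(x_0+q_0i,\ y_0+q_0j),\qquad1\leq i,j\leq B.$$
The number of them with a common factor is at most $\sum_{5\leq p\leq2q_0B}(B/p+1)^2\leq B^2/4$. For $p\nmid q_0$, the value $a$ is a polynomial in $(i,j)$ of degree exactly $2$ modulo $p$. The Schwartz--Zippel bound gives, for every $b$,
\begin{equation}\label{sz}
\#\{(i,j):a\equiv b\ (\mathrm{mod}\ p)\}\leq2B^2(1/p+1/B).
\end{equation}
By (\ref{largeprimes}) and (\ref{sz}), only $o(B^2)$ pairs violate (1) at a prime $p>v$. Thus at least $B^2/2$ pairs are coprime and satisfy (1), and we keep only these. By (\ref{size}) their values satisfy
$$a_0<a\leq64T_0q_0^2B^2\leq T.$$

Now let $C$ vary. By (\ref{count}) we obtain $\gg_PT_0^{1.3}B^2$ triples $(C,x,y)$, and so at least $T^{1.292}$ of them. Let $\nu_0(a)$ be the proportion of the triples which have value $a$. The integers with $\nu_0(a)<T^{-1.001}$ have total mass at most $T^{-0.001}$. Discard them and renormalize to obtain $\nu$. On the support of $\nu$ we have $\nu_0\leq\nu\leq2\nu_0$.

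A disc touches at most six larger discs with disjoint interiors. By Lemma~\ref{forms} there are therefore at least $\nu_0(a)T^{1.292}/6$ circles of curvature $a$. Together with (\ref{fewcircles}) this proves (2).

It suffices to prove (3) for the triples with a fixed $C$. The congruence $a\equiv b\pmod e$ confines $(i,j)$ to at most $2^{\omega(e)}e$ classes modulo $e$. If $e\leq B$, it therefore holds for a proportion $\ll2^{\omega(e)}/e\ll e^{-3/4}$ of the pairs. If $e>B$, then $e$ has a prime factor exceeding $B^{1/2}$ or a divisor in $(B^{1/2},B]$. We apply (\ref{sz}) to that prime, or the previous bound to that divisor.
\end{proof}

Property (3) controls the singular series that will arise in Section~\ref{overlap}. For $a\neq a'$ put
$$\mathfrak S(a,a')=2^{\omega((a,a'))}\psi(a)\psi(a')\psi(a-a'),\qquad\psi(h)=\prod_{p\mid h,\ p\nmid q}\Bigl(1-\frac1p\Bigr)^{-2}.$$

\begin{lemma}\label{singular}
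We have $\sum_{a\neq a'}\nu(a)\nu(a')\mathfrak S(a,a')\ll1$.
\end{lemma}

\begin{proof}
By H\"older's inequality it is enough to bound the fourth moment of each of the four factors. Below, $e$ runs over square-free integers prime to $q$. For an absolute constant $K$ we have $\psi(h)^4\leq\sum_{e\mid h}K^{\omega(e)}/e$. By Lemma~\ref{measure}(3), each of the three factors $\psi$ has fourth moment
$$\ll\sum_{e\leq T}\frac{K^{\omega(e)}}e\bigl(e^{-3/4}+B^{-1/3}\bigr)\ll1.$$
By Lemma~\ref{measure}(1) we have $16^{\omega((a,a'))}\leq16\sum_{e\mid(a,a')}15^{\omega(e)}$. The mean of this is
$$\ll\sum_{e\leq B}15^{\omega(e)}e^{-3/2}+B^{-1/3}\sum_a\nu(a)16^{\omega(a)}\ll1,$$
because $16^{\omega(a)}\leq T^{o(1)}$.
\end{proof}

\subsection{Integers represented by the forms of one discriminant}\label{represent}

We begin with a variant of the theorem of Erd\H os and R\'enyi \cite{ER} on random subset products.

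\begin{lemma}\label{cover}
Let $F$ be a subset of density $\rho>0$ in a finite abelian group $\Gamma$. Let $t_1,\dots,t_k$ be independent uniform elements of $\Gamma$, where $2^k\geq2^{10}\rho^{-1}\log_2(2|\Gamma|)$, and write $t_S=\prod_{i\in S}t_i$. With probability at least $1/2$, the sets $Ft_S$ with $S\subset\{1,\dots,k\}$ cover $\Gamma$.
\end{lemma}

\begin{proof}
Let $V_j$ be the proportion of $\Gamma$ not covered by the sets $Ft_S$ with $S\subset\{1,\dots,j\}$. Fix the least $j$ with $2^j\geq2^8/\rho$. For a given $x\in\Gamma$, the events $x\in Ft_S$ with $S$ nonempty are pairwise independent and have probability $\rho$. Chebyshev's inequality gives
$$\mathbb EV_j\leq\frac1{(2^j-1)\rho}\leq2^{-7}.$$
Put $u_i=2^{-2^i-i-4}$. Then $V_j>u_0$ with probability at most $1/4$.

Each further element $t$ replaces the uncovered set $U$ by $U\cap tU$. So the conditional mean of $V_{j+i+1}$ is $V_{j+i}^2$. Given that $V_{j+i}\leq u_i$, the probability that $V_{j+i+1}>u_{i+1}$ is thus at most $u_i^2/u_{i+1}=2^{-i-3}$. These bounds sum to $1/4$. Take the least $i\geq0$ with $2^i\geq\log_2(2|\Gamma|)$. Then $j+i\leq k$, and with probability at least $1/2$ we have $V_{j+i}\leq u_i<1/|\Gamma|$, which forces $V_{j+i}=0$.
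\end{proof}

Let $G$ be the group of proper classes of primitive positive definite forms of discriminant $-4a^2$, where $a\leq T$. We use the following classical facts; see \cite[Sections 2, 3 and 7]{Cox}.
\begin{itemize}
\item[(G1)] We have $|G|\leq a\prod_{p\mid a}(1+1/p)$. There is a surjective homomorphism $\beta\mapsto[\beta]$ from $(\Z[i]/a\Z[i])^\times$ to $G$ such that, if $\varpi\in\Z[i]$ has prime norm $p\nmid2a$, then $[\varpi]$ and $[\varpi]^{-1}$ represent $p$.
\item[(G2)] A positive integer prime to $2a$ whose prime factors are all $1$ modulo $4$ is properly represented by some class. If $g_1,g_2$ properly represent coprime integers $m_1,m_2$, then $g_1g_2$ properly represents $m_1m_2$.
\item[(G3)] The genera are the cosets of $G^2$. Every class properly represents some $m$ prime to $2a$. For any such $m$, the genus of the class determines, and is determined by, the symbols $(\frac mp)$ for odd $p\mid a$ together with $m$ modulo $4$, or modulo $8$ if $4\mid a$.
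\end{itemize}

Let $\mathcal P$ be the set of primes $p\equiv1\pmod4$ with $p\nmid q$ and
$$(\log X)^{0.01}<\log p\leq(\log X)^{0.99}.$$
These primes lie between $T$ and $z$, and
$$\lambda:=\sum_{p\in\mathcal P}\frac1p=0.49\,\ell+o(1).$$
Choose a random Gaussian prime $\varpi$ with norm in $\mathcal P$, with probability proportional to $|\varpi|^{-2}$.

The Siegel--Walfisz theorem for $\Z[i]$ (see \cite{Mi}) says that for fixed $A$ and $a\leq(\log x)^A$, each invertible class modulo $a$ contains
$$\frac{4\,\mathrm{Li}(x)}{|(\Z[i]/a\Z[i])^\times|}+O_A\Bigl(\frac x{(\log x)^A}\Bigr)$$
Gaussian primes of norm at most $x$. In our range $a\leq(\log x)^{200}$, and there are at most $a^2$ classes. Take $A=1000$ and sum by parts; the inert primes and the primes dividing $q$ contribute negligibly. With (G1) we find that
\begin{equation}\label{uniform}
\text{the law of $[\varpi]$ is within $O(1/\log X)$ of the uniform law on $G$ in total variation.}
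\end{equation}

The next lemma is the central step. It gives a sufficient condition for $n$ to be a curvature in which no class of forms appears.

\begin{lemma}\label{multipliers}
Suppose that $\nu(a)>0$. There are signs $\epsilon_p(a)$ for the odd primes $p\mid a$, and a set $\D_a$ of products of at most $3\ell$ distinct primes from $\mathcal P$, such that
\begin{equation}\label{sigma}
\sigma(a):=\sum_{d\in\D_a}\frac1d\geq\nu(a)(\log X)^{1.05},
\end{equation}
and such that every element of
$$S_a=\Bigl\{n\in\A:\ n+a\in\D_a\cdot\R(z),\quad\Bigl(\frac{n+a}p\Bigr)=\epsilon_p(a)\ \text{ for all odd }p\mid a\Bigr\}$$
is a curvature in $P$.
\end{lemma}

\begin{proof}
Write $\nu(a)=(\log X)^{-s}$. Consider the classes in $G$ of the forms $f_C$, where $C$ has curvature $a$. Let $\mathcal G$ be a genus containing the most such classes, and let $F$ be the set of those which lie in $\mathcal G$. Let the $\epsilon_p(a)$ be the symbols attached to $\mathcal G$ by (G3). By Lemma~\ref{measure}(2) and (G1), the density of $F$ in $\mathcal G$ is
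$$\rho\geq\nu(a)T^{1.291}/|G|\geq\nu(a)T^{0.29}=(\log X)^{0.58-s}.$$
Since $\rho\leq1$ and $\nu(a)\geq T^{-1.001}$, we have $0.58\leq s\leq2.002$. Put
$$\alpha=\max\Bigl(\frac12,\ \frac{s-0.57}{\log2}\Bigr)\leq2.07,\qquad k=\lceil\alpha\ell\rceil.$$
Then $2^k\geq\rho^{-1}(\log X)^{0.01}\geq2^{10}\rho^{-1}\log_2(2|G|)$.

Choose $\varpi_1,\dots,\varpi_k$ independently as above, and put $g_i=[\varpi_i]$. The square of a uniform element of $G$ is uniform in $G^2$. We apply Lemma~\ref{cover} to a translate of $F$ in $\Gamma=G^2$ and use (\ref{uniform}). With probability at least $1/2-o(1)\geq1/3$, the norms of the $\varpi_i$ are distinct and
\begin{equation}\label{covered}
\mathcal G=\bigcup_{S\subset\{1,\dots,k\}}F\prod_{i\in S}g_i^2.
\end{equation}
Let $\D_a$ be the set of integers $d=|\varpi_1\cdots\varpi_k|^2$ arising from such choices. A given $d\in\D_a$ is the value of this random product with probability $k!/(\lambda^kd)$. By Stirling's formula,
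$$\frac{\sigma(a)}{\nu(a)}\geq\frac{\lambda^k}{3\,k!\,\nu(a)}=(\log X)^{E+o(1)},\qquad E=s+\alpha+\alpha\log\frac{0.49}\alpha.$$
If $\alpha=1/2$, then $E\geq1.08+\frac12\log0.98>1.06$. Otherwise $s=0.57+\alpha\log2$, and
$$E=0.57+\alpha+\alpha\log\frac{0.98}\alpha.$$
This is concave in $\alpha$. It exceeds $1.4$ at $\alpha=1/2$ and $1.09$ at $\alpha=2.07$. Thus $E>1.06$ in all cases, which proves (\ref{sigma}).

Now let $n\in S_a$. Write $n+a=dm$ with $d\in\D_a$ and $m\in\R(z)$, and take $\varpi_1,\dots,\varpi_k$ which give $d$ and satisfy (\ref{covered}). By (G2), some class $g_0$ properly represents $m$. By (G1) and (G2), every class $g_0g_1^{\pm1}\cdots g_k^{\pm1}$ then properly represents $n+a$.

We claim that $g=g_0g_1\cdots g_k$ lies in $\mathcal G$. A class in $F$ properly represents some $m_0$ prime to $2a$, and $m_0-a$ is a curvature by Lemma~\ref{forms}. The admissible integers $n$ and $m_0-a$ have the same parity. By Lemma~\ref{residues}, $n+a\equiv m_0$ modulo $4$, and modulo $8$ if $4\mid a$. The symbols of $n+a$ and $m_0$ at the odd primes dividing $a$ agree by the definition of $S_a$. The claim now follows from (G3).

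By (\ref{covered}) there is a set $S$ with $g\prod_{i\in S}g_i^{-2}\in F$. This is one of the classes $g_0g_1^{\pm1}\cdots g_k^{\pm1}$. So $n+a$ is properly represented by $f_C$ for some circle $C$ of curvature $a$, and $n$ is a curvature by Lemma~\ref{forms}.
\end{proof}

Every $d\in\D_a$ satisfies $d\leq\exp(3\ell(\log X)^{0.99})=X^{o(1)}$. Let $R_a$ be the product of the odd primes dividing $a$, and put
$$\mu(a)=\frac q{\phi(q)}\cdot\frac{\sigma(a)}{2^{\omega(R_a)}\log X}.$$
Since $2^{\omega(R_a)}\leq T^{o(1)}$, the bound (\ref{sigma}) gives
\begin{equation}\label{diagonal}
\mu(a)\geq\nu(a).
\end{equation}

\begin{lemma}\label{lower}
If $\nu(a)>0$, then $|S_a|\geq\frac12\gamma\mu(a)L$.
\end{lemma}

\begin{proof}
Write $R=R_a$. Fix $d\in\D_a$, and fix one of the $\phi(R)2^{-\omega(R)}$ classes $b$ modulo $R$ with $(\frac bp)=\epsilon_p(a)$ for all $p\mid R$. The integers $d,R,q$ are pairwise coprime. Hence
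$$\B=\{(n+a)/d:\ n\in\A,\ d\mid n+a,\ n+a\equiv b\ (\mathrm{mod}\ R)\}$$
is a progression in $[1,2X]$ with difference $qR\leq qX^\gamma$ and at least $L/(2dR)\geq LX^{-\gamma}$ terms. Its terms are prime to $qR$ by Lemma~\ref{measure}(1) and the choice of $b$. They are $1$ modulo $4$ by Lemma~\ref{residues}(2), since $d\equiv1\pmod4$. So $\B$ is reduced, and (\ref{rich}) gives
$$|\B\cap\R(z)|\geq\frac\gamma2\cdot\frac q{\phi(q)}\cdot\frac L{d\,\phi(R)\log X}.$$
Now sum over $b$ and $d$. No $n$ is counted twice, because $d$ is the part of $n+a$ composed of primes below $z$.
\end{proof}

\subsection{Integers in two of the sets}\label{overlap}

The sets $S_a$ are defined by congruences and factorizations alone. An upper bound sieve therefore bounds their intersections with the loss of only a constant.

\begin{lemma}\label{upper}
If $a\neq a'$ lie in the support of $\nu$, then
$$|S_a\cap S_{a'}|\ll_\gamma\mathfrak S(a,a')\mu(a)\mu(a')L.$$
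\end{lemma}

\begin{proof}
Fix $d\in\D_a$ and $d'\in\D_{a'}$. We count the $n\in S_a\cap S_{a'}$ with $n+a\in d\R(z)$ and $n+a'\in d'\R(z)$. If there are any, then $(d,d')=1$, since a common prime factor would exceed $T$ and divide $a-a'$.

Let $R=\mathrm{lcm}(R_a,R_{a'})$. The conditions on the Legendre symbols confine $n$ to at most $R\,2^{-\omega(R)}$ classes modulo $R$. Within each class, $n$ lies in a progression with difference $qdd'R$ and $L/(dd'R)+O(1)$ terms. This number of terms exceeds $z$. For every prime $p<z$ not dividing $qdd'R(a-a')$, the integer $n$ avoids the two distinct classes $-a$ and $-a'$ modulo $p$. By Brun's sieve \cite[Theorem 2.2]{HR}, each class modulo $R$ contributes
$$\ll\frac L{dd'R}\prod_{\substack{p<z\\ p\nmid qdd'R(a-a')}}\Bigl(1-\frac2p\Bigr)\ll_\gamma\frac L{dd'R(\log X)^2}\Bigl(\frac q{\phi(q)}\Bigr)^2\psi(a)\psi(a')\psi(a-a').$$
Here we used that $dd'$ has at most $6\ell$ prime factors, all larger than $T$. Sum over the classes modulo $R$ and over $d$ and $d'$. The lemma follows because $\omega(R)\geq\omega(R_a)+\omega(R_{a'})-\omega((a,a'))$.
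\end{proof}

\begin{proof}[Proof of Proposition~\ref{transfer}]
With $a$ running over the support of $\nu$, let
$$W(n)=\sum_a\frac{\nu(a)}{|S_a|}\mathbf 1_{S_a}(n).$$
Then $\sum_nW(n)=1$, and by Lemma~\ref{multipliers} the support of $W$ consists of curvatures in $\A$. Lemmas~\ref{lower} and \ref{upper} give
\begin{align*}
\sum_nW(n)^2&=\sum_a\frac{\nu(a)^2}{|S_a|}+\sum_{a\neq a'}\nu(a)\nu(a')\frac{|S_a\cap S_{a'}|}{|S_a||S_{a'}|}\\
&\ll_\gamma\frac1L\sum_a\frac{\nu(a)^2}{\mu(a)}+\frac1L\sum_{a\neq a'}\nu(a)\nu(a')\mathfrak S(a,a').
\end{align*}
The first sum is at most $1$ by (\ref{diagonal}), and the second is $O(1)$ by Lemma~\ref{singular}. By the Cauchy--Schwarz inequality, the support of $W$ has $\gg_\gamma L$ elements. This proves the proposition, and with it Theorems~\ref{intervals} and \ref{progressions}.
\end{proof}

We close with the limits of the method. If Lemma~\ref{lattice}(1) holds with $131/208$ replaced by $2\theta$, where $\theta\geq1/4$, then the same proof gives Theorem~\ref{intervals} for $H\geq X^{\theta+\eps}$. The recent improvements \cite{LY,CGZZ} in the circle problem concern discs centered at the origin, while we need translated discs, so we have kept Huxley's exponent. If reduced progressions with $X^\eps$ terms contain the expected number of primes, then (\ref{rich}) holds for them, and Proposition~\ref{transfer} gives both theorems with $X^\eps$ terms. On the other hand, every curvature found above lies within $(\log X)^2$ of a sum of two squares. An unconditional exponent below $1/4$ obtained from these circles would therefore improve the bound of Bambah and Chowla \cite{BC} for gaps between sums of two squares.

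\end{document}
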